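\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PL}{\mathrm{PLo}(I)}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}

\title{THE ORDINAL $\eps_0$ BOUNDS THE ELEMENTARY CLASSES\\ OF FAST SUBGROUPS OF PLo(I)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bleak, Brin and Moore built finitely generated elementary amenable subgroups of Thompson's group $F$ whose elementary classes are cofinal in the ordinal $\eps_0$. They predicted that no finitely generated subgroup of $\PL$ reaches class $\eps_0$. We prove this prediction for geometrically fast groups, the ping-pong groups to which their examples belong. If a group is generated by a fast set with $n$ bumps and contains no copy of $F$, then it is elementary amenable, and its class is less than an exponential tower of $4n+1$ copies of $\omega$. The height of the tower is optimal up to a constant factor. It follows that $\eps_0$ is exactly the supremum of the classes of these groups and their subgroups.
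\end{abstract}

\section{Introduction}

Let $\PL$ be the group of increasing piecewise linear homeomorphisms of $I=[0,1]$ with finitely many breakpoints. Those elements whose breakpoints are dyadic and whose slopes are powers of $2$ form Thompson's group $F$. Neither group contains a nonabelian free group \cite{BS}. Nevertheless $F$ is not elementary amenable, and it has recently been shown not to be amenable at all \cite{OpenAI,KL}. So it is natural to ask how complicated a subgroup of $\PL$ can be before it must contain $F$.

Complexity is measured here by the \textbf{elementary class}, an ordinal which counts the extensions and directed unions needed to assemble a group from finite and abelian groups. The solvable subgroups of $\PL$, which have finite class, were classified by Bleak \cite{geo,alg}. Taylor \cite{Taylor} studied the locally solvable ones, which have class at most $\omega+1$, as a step toward understanding all elementary amenable subgroups. Brin \cite{ea} found subgroups of $F$ whose classes are cofinal in $\omega^2$. Bleak, Brin and Moore \cite{BBM} then found a finitely generated subgroup of $F$ of class $\alpha+2$ for every $\alpha<\eps_0$, where $\eps_0$ is the least solution of $\omega^\alpha=\alpha$.

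They also predicted that $\eps_0$ is a strict upper bound for the class of every finitely generated elementary amenable subgroup of $\PL$ (see the discussion of Conjecture 2 in \cite{BBM}). This is the quantitative counterpart of the conjecture of Brin and Sapir \cite{ea,Sapir} that subgroups of $\PL$ without copies of $F$ are elementary amenable. Since $F$ has only countably many finitely generated subgroups, some countable ordinal bounds their classes. We know of no explicit upper bound in the literature, beyond the locally solvable case and the computation of the class for particular families.

This paper proves the predicted bound for all groups generated by geometrically fast sets, in the sense of Bleak, Brin, Kassabov, Moore and Zaremsky \cite{fast}. Fastness is a ping-pong condition. The generating sets of \cite{BBM} satisfy it, along with strong restrictions on the signs and arrangement of their bumps. We impose no such restrictions. We do not settle the prediction for arbitrary finitely generated subgroups of $F$ or $\PL$, and Remark \ref{scope} explains where fastness is needed.

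The proof is an induction on the ping-pong intervals, called feet, in their left-to-right order. Section \ref{addresses} gives certain ends of orbitals an address, which is a string of feet. Section \ref{loops} shows that, in the absence of $F$, an element which follows a loop in the first $c$ feet has an orbital with an end whose address uses only the first $c-1$. Section \ref{ranks} shows that each foot therefore costs at most two ordinal exponentiations.

Two of the tools are adapted from elsewhere. Lemma \ref{states} is a version of the finiteness of the Stallings core \cite{Stallings,GS}, and is related to the finiteness of the set of orbits of breakpoints used in \cite{BBH}. Lemma \ref{ramsey} is the tree argument of Erd\H{o}s and Rado \cite{ER}, with ordinal weights attached in the way that is usual in termination proofs.

\subsection{Preliminary Definitions and Background}

Homeomorphisms act on the right. The \textbf{support} $\Supp$ of a homeomorphism or a group is the set of points it moves, and the components of the support are its \textbf{orbitals}. The endpoints of an orbital are its \textbf{ends}. A \textbf{bump} of a homeomorphism is its restriction to one orbital. For a nontrivial subgroup $H$ of $\PL$ we put
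\[
\ell(H)=\inf\Supp(H).
\]

Following Chou \cite{Chou}, let $\EG_0$ consist of the finite groups and the abelian groups. Let $\EG_{\alpha+1}$ consist of all extensions and all directed unions of groups in $\EG_\alpha$, and take unions at limit ordinals. A group is \textbf{elementary amenable} if it lies in some $\EG_\alpha$, and the least such $\alpha$ is its \textbf{class}. Each $\EG_\alpha$ is closed under subgroups and quotients \cite{Chou}. We write
\[
\tau_1=\omega,\qquad \tau_{k+1}=\omega^{\tau_k},\qquad\text{so that}\qquad \eps_0=\sup_k\tau_k .
\]

\begin{defn}
Let $S$ be a finite set of increasing homeomorphisms of $I$, each with finitely many orbitals. For each $s\in S$ and each orbital $(u,v)$ of $s$, choose a point $m\in(u,v)$, and let $m'$ be the larger of $ms$ and $ms^{-1}$. The intervals $(u,m)$ and $[m',v)$ are the \textbf{feet} of this bump of $s$. The set $S$ is \textbf{fast} if the points $m$ can be chosen so that all the feet, two for each bump of each element, are pairwise disjoint. A \textbf{fast group} is a group generated by a fast set.
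\end{defn}

We will use three results from the literature. The first is Theorem 1.1 of \cite{fast}.

\begin{thm}\label{diagram}
The isomorphism type of the group generated by a fast set $S$ depends only on the following data: the left-to-right order of the feet, which pairs of feet belong to the same bump, which element of $S$ each bump belongs to, and the direction in which each bump moves points.
\end{thm}

Every fast group embeds in $F$ \cite{fast}. The second result is Brin's Ubiquity Theorem \cite{ubiquity}.

\begin{thm}\label{ubiquity}
Let $A$ be an orbital of a subgroup $H$ of $\PL$. If some element of $H$, restricted to $A$, is the identity near one end of $A$ but not near the other, then $H$ contains a copy of $F$.
\end{thm}

The third is part of Theorem 1 of \cite{BBM}, together with the description given there of the generating sets. We need it only to show that our bound is sharp.

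\begin{thm}\label{lower}
For every $\alpha<\eps_0$ there is an elementary amenable fast group of class $\alpha+2$. For $k\ge4$ there is one of class $\tau_{k-2}+2$ generated by a fast set with two elements and $2k-1$ bumps.
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
Let $G$ be generated by a fast set with $n\ge1$ bumps in total. If $G$ contains no copy of $F$, then $G$ is elementary amenable of class less than $\tau_{4n+1}$.
\end{thm}

By Theorem \ref{lower}, the height $4n+1$ cannot be replaced by any function which grows more slowly than linearly in $n$.

\begin{cor}\label{sup}
Every subgroup and every quotient of an elementary amenable fast group has class less than $\eps_0$. No smaller ordinal has this property.
\end{cor}

\begin{proof}
An elementary amenable group contains no copy of $F$, so the first statement follows from Theorem \ref{main}. The second follows from Theorem \ref{lower}.
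\end{proof}

\section{Addresses}\label{addresses}

Until Theorem \ref{main} is proved, $S$ is a fast set with $n\ge 1$ bumps and $G=\langle S\rangle$. In this section we choose a convenient representation of $G$ and describe some of its orbits as trees. Nothing here depends on whether $G$ contains $F$.

\subsection{A Representation with Separated Feet}

Choose $2n$ open intervals whose closures are pairwise disjoint and lie in $(0,1)$, one for each foot of $S$ and in the same order. Suppose the two feet of a bump correspond to $(u,m)$ and $(m',v)$, with $m<m'$. Consider the homeomorphism of $[u,v]$ which takes $m$ to $m'$ and is affine on $[u,m]$ and on $[m,v]$. Replace the bump by this map or its inverse, whichever moves points in the same direction as the bump did. The new bumps of any one generator have disjoint supports, so they define an element of $\PL$. The resulting set is fast, and by Theorem \ref{diagram} it generates a copy of $G$. From now on $S$ denotes this set.

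The word \textbf{foot} will now mean one of the $2n$ chosen open intervals. We number the feet $1,\dots,2n$ from left to right and call this number the \textbf{index}. The outer endpoints $u,v$ are called \textbf{roots}, and the inner endpoints $m,m'$ are called \textbf{markers}. A \textbf{letter} is an element of $S\cup S^{-1}$. Every breakpoint of a letter is a root or a marker, and no foot contains a root or a marker.

For a foot $\varphi$, let $\bar\varphi$ be the other foot of the same bump. Let $J_\varphi$ be the open interval that remains when the closure of $\bar\varphi$ is removed from the orbital of this bump. The generator to which the bump belongs, or else its inverse, maps $J_\varphi$ affinely onto $\varphi$, with slope less than $1$. Call this letter $s_\varphi$. Then $s_{\bar\varphi}=s_\varphi^{-1}$. Each foot is either contained in $J_\varphi$ or disjoint from it. Likewise each foot is contained in, or disjoint from, each orbital of each letter.

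\begin{defn}
The \textbf{parent} of a point $x$ in a foot $\varphi$ is $xs_\varphi^{-1}$. Let $O$ be the set of points from which a root is reached by passing to the parent finitely many times. The \textbf{address} of $x\in O$ is the string $\varphi_1\cdots\varphi_k$ of the feet which contain $x$, the parent of $x$, and so on until the root is reached. Roots belong to $O$ and have empty address.
\end{defn}

Joining each point to its parent makes $O$ a disjoint union of $2n$ locally finite rooted trees. If $x\in O$ and $s$ is a letter, then one of four things happens.
\begin{enumerate}
\item[(a)] The point $x$ is outside the closure of $\Supp(s)$. Then $s$ is the identity near $x$, and on the whole foot containing $x$ if there is one.
\item[(b)] The point $x$ is an end of an orbital of $s$. Then $x$ is a root and $xs=x$.
\item[(c)] For some foot $\varphi$ we have $x\in\varphi$ and $s=s_\varphi^{-1}$. Then $xs$ is the parent of $x$.
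\item[(d)] For some foot $\varphi$ we have $x\in J_\varphi$ and $s=s_\varphi$. Then $xs\in\varphi$, and $x$ is the parent of $xs$.
\end{enumerate}
The list is complete because markers do not belong to $O$. In particular, $O$ is invariant under $G$.

The \textbf{path} of a point under a word in the letters is the sequence of its images under the initial segments of the word. A path in $O$ can move from $x\in\varphi$ to its parent only by the letter $s_\varphi^{-1}$, and back only by $s_\varphi$.

\begin{lem}\label{ends}
Let $x$ be an end of an orbital of $g\in G$.
\begin{enumerate}
\item[(1)] If $x\in O$, then the path of $x$ under any word representing $g$ visits the root of its tree.
\item[(2)] If $x\notin O$, then no element of $G$ has a breakpoint at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The path is closed. If it avoids the root, it has no steps of type (b). Deleting the letters of type (a) does not change the germ of the word at $x$. What remains is a closed edge path in a tree, and it can be removed entirely by cancelling adjacent inverse letters. Thus $g$ is the identity near $x$, which is a contradiction.

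(2) Let $M$ be the set of points from which a marker is reached by passing to the parent finitely many times. Letters act on $M$ by steps of types (a), (c) and (d), with one addition: the two markers of a bump are joined by an edge, crossed by the corresponding generator and its inverse. So $M$ is an invariant union of trees with no steps of type (b). As in (1), an element which fixes a point of $M$ is the identity near that point. Hence $x\notin M$. By the chain rule, every breakpoint of an element of $G$ lies in the orbit of a root or a marker, and so lies in $O\cup M$.
\end{proof}

\begin{cor}\label{leftmost}
If $H$ is a nontrivial finitely generated subgroup of $G$, then $\ell(H)$ lies in $O$ and is an end of an orbital of an element of $H$.
\end{cor}

\begin{proof}
The point $\ell(H)$ is the infimum of the support of one of the generators of $H$. It is positive, so it is a breakpoint of that generator.
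\end{proof}

\subsection{Strings and Cells}

A nonempty string of feet $D=\varphi_1\cdots\varphi_k$ is \textbf{admissible} if $\varphi_{i+1}\subseteq J_{\varphi_i}$ for all $i<k$. Every nonempty segment of an address is admissible. For such a string put
\[
e(D)=s_{\varphi_{k-1}}\cdots s_{\varphi_1},\qquad [D]=\varphi_k\,e(D),
\]
with $e(D)=1$ when $k=1$. The element $e(D)$ is affine on $\varphi_k$. The \textbf{cell} $[D]$ is an open subinterval of $\varphi_1$ which contains every point whose address begins with $D$.

Suppose $D$ is an initial segment of an admissible string $D'$. Let $L$ be the final segment of $D'$ which begins with the last term of $D$. Then
\begin{equation}\label{factor}
e(D')=e(L)\,e(D).
\end{equation}

Let $H\le G$. Call a nonempty string \textbf{$H$-active} if it is an initial segment of the address of a point of $O$ which is an end of an orbital of some element of $H$.

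\begin{lem}\label{states}
Let $H$ be a finitely generated subgroup of $G$. The $H$-active strings can be colored with finitely many colors so that the following holds. If $D$ and $D'$ have the same color, then they end in the same foot $\varphi$, and there is an $h\in H$ such that $e(D)h$ and $e(D')$ agree on $\varphi$.
\end{lem}

\begin{proof}
Fix words in the letters for a finite symmetric generating set of $H$. Let $Z$ be the finite set of elements represented by final segments of these words, including the empty segment.

Let $D=\varphi_1\cdots\varphi_k$ begin the address of $x$, where $x$ is an end of an orbital of $f\in H$. Write $f$ as a concatenation of the fixed words. Let $y\in\varphi_k$ be the point obtained from $x$ by passing to the parent $k-1$ times. By Lemma \ref{ends}, the path of $x$ goes to the root and returns to $x$, so at some time it steps from the parent of $y$ to $y$. Let $w$ be the part of the word which follows the last such step. The path of $y$ under $w$ ends at $x$ and visits only $y$ and its descendants.

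We claim that $w$ agrees with $e(D)$ on $\varphi_k$. Let $w'$ be an initial segment of $w$. The address of $yw'$ consists of a string $E$ ending in $\varphi_k$, followed by the address of the parent of $y$. We show by induction that $w'$ agrees with $e(E)$ on $\varphi_k$. This is clear if $w'$ is empty. Now consider the next letter.
\begin{itemize}
\item In a step of type (a), the letter is the identity on the first foot of $E$, hence on $[E]$, and $E$ does not change.
\item Steps of type (b) do not occur, since the path does not visit the root.
\item In a step of type (d), $E$ becomes $\psi E$ and the letter is $s_\psi$, for some foot $\psi$. We have $e(\psi E)=e(E)s_\psi$.
\item A step of type (c) does not start at $y$, so it is the reverse of a step of the previous kind.
\end{itemize}
This proves the claim.

The word $w$ represents $zh_1$ for some $z\in Z$ and $h_1\in H$. Make one such choice for each $D$, and give $D$ the color $(\varphi_k,z)$. If $D'$ has the same color, then $e(D')$ agrees on $\varphi_k$ with $zh_2$ for some $h_2\in H$. Take $h=h_1^{-1}h_2$.
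\end{proof}

\section{Loops and Their Orbitals}\label{loops}

A \textbf{loop} at a foot $\varphi$ is an admissible string with at least two terms which begins and ends with $\varphi$. This section contains the only use of the hypothesis that $G$ has no copy of $F$.

\begin{prop}\label{descent}
Suppose $G$ contains no copy of $F$. Let $L$ be a loop at $\varphi$ all of whose feet have index at most $c$, and let $h\in G$ agree with $e(L)$ on $\varphi$. Then there is a point $u\in O$ such that
\begin{enumerate}
\item[(1)] $u$ is an end of an orbital of $h$, and $u\le\inf\varphi$;
\item[(2)] every foot in the address of $u$ has index at most $c-1$.
\end{enumerate}
\end{prop}

It follows immediately from the next two lemmas. In both, $L$, $\varphi$, $c$ and $h$ are as in the proposition, and $g=e(L)$.

\begin{lem}
There is a point $u\in O$ with $u\le\inf\varphi$ which is an end of an orbital of $g$ and also an end of an orbital of $h$.
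\end{lem}

\begin{proof}
Call a point \textbf{shared} if $g$ and $h$ both fix it and have the same slope, different from $1$, immediately to its right. A shared point is the left end of an orbital of each of $g$ and $h$. In particular, there are only finitely many shared points.

Suppose $g$ and $h$ fix a point $q$ and have the same slope, different from $1$, immediately to its left. We claim there is a shared point less than $q$. Indeed, $q$ is the right end of an orbital $(p,q)$ of $\langle g,h\rangle$. On this orbital $gh^{-1}$ is the identity near $q$. By Theorem \ref{ubiquity}, it is also the identity near $p$. So $g$ and $h$ have the same slope to the right of $p$. This slope is not $1$, because $g$ and $h$ have no common fixed point in $(p,q)$. Thus $p$ is shared.

The map $g$ is an affine contraction of the closure of $\varphi$ into itself. It has exactly one fixed point $q$ there, and $h$ agrees with it there. If $q=\inf\varphi$, then $q$ is shared. Otherwise the claim gives a shared point less than $q$, and this point must be less than $\inf\varphi$.

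So there is a least shared point $u$, and $0<u\le\inf\varphi$. If $u\notin O$, then $g$ and $h$ are affine near $u$ by Lemma \ref{ends}(2). They then have the same slope, different from $1$, to the left of $u$, and the claim gives a smaller shared point. Hence $u\in O$.
\end{proof}

\begin{lem}\label{drift}
Let $u\in O$ be an end of an orbital of $g$ with $u\le\inf\varphi$. Then every foot in the address of $u$ has index at most $c-1$.
\end{lem}

\begin{proof}
Write $L=\psi_0\psi_1\cdots\psi_r$, where $\psi_0=\psi_r=\varphi$. Then $g$ is represented by the word $s_{\psi_{r-1}}\cdots s_{\psi_0}$. Pick $y\in\varphi$, and let $u_0,\dots,u_r$ and $y_0,\dots,y_r$ be the paths of $u$ and $y$ under this word. We have $y_i\in\psi_{r-i}$. Since letters preserve order, $u_i<y_i$ for all $i$.

Suppose the address of $u$ contains a foot $\theta$ of index at least $c$. By Lemma \ref{ends}(1), the path of $u$ reaches the root. So for some $i<r$ we have $u_i\in\theta$, and the next letter is $s_\theta^{-1}=s_{\bar\theta}$. The point $y_i$ lies to the right of $u_i$ in a foot of index at most $c$. Therefore $y_i\in\theta$ as well.

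On the other hand, the next letter is $s_\psi$, where $\psi=\psi_{r-i-1}$, and admissibility gives $y_i\in J_\psi$. Thus $\theta$ and $J_\psi$ lie in the same orbital of this letter, so $\psi$ is $\theta$ or $\bar\theta$. The equality $s_\psi=s_{\bar\theta}$ forces $\psi=\bar\theta$. But $J_{\bar\theta}$ is disjoint from $\theta$, a contradiction.
\end{proof}

\section{Ordinal Bounds}\label{ranks}

We now prove Theorem \ref{main}. We first establish a general lemma on ranks, and then apply it twice for each foot.

\subsection{Ranks and Homogeneous Sequences}

By a \textbf{family} we mean a nonempty set of finite sequences which is closed under taking initial segments. We write $\sigma t$ for the sequence $\sigma$ followed by the term $t$. A \textbf{ranking} of a family is an ordinal valued function $\rho$ on it such that $\rho(\sigma t)<\rho(\sigma)$ whenever $\sigma t$ belongs to the family. The \textbf{rank} of the family is the least possible value of $\rho(\emptyset)$. Any statement that a rank is bounded includes the assertion that a ranking exists.

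\begin{rmk}\label{shift}
Suppose the members of length at least $2$ of a family $\cA$ can be mapped into a family of rank at most $\alpha$, so that adding a term to a sequence adds a term to its image. Then $\cA$ has rank at most $\alpha+2$. To see this, pull back a ranking, and give the sequences of lengths $1$ and $0$ the values $\alpha+1$ and $\alpha+2$.
\end{rmk}

\begin{lem}\label{ramsey}
Let $\cA$ be a family which is closed under taking subsequences. For each $\sigma\in\cA$, let $\chi_\sigma$ be a coloring of $\{t\mid\sigma t\in\cA\}$ with finitely many colors. Call $t_1\cdots t_m\in\cA$ \textbf{homogeneous} if, for each $0\le i<m$, the terms $t_{i+1},\dots,t_m$ all have the same color under $\chi_{t_1\cdots t_i}$. If the family of homogeneous sequences has rank at most $\alpha$, then $\cA$ has rank less than $\omega^{\alpha+1}$.
\end{lem}

\begin{proof}
Let $\rho$ be a ranking of the homogeneous sequences with $\rho(\emptyset)\le\alpha$. To each $\pi\in\cA$ we attach a finite family $P(\pi)$ of homogeneous subsequences of $\pi$, starting with $P(\emptyset)=\{\emptyset\}$.

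To define $P(\pi t)$, begin with $\sigma=\emptyset$. As long as $P(\pi)$ contains some $\sigma t'$ with $\chi_\sigma(t')=\chi_\sigma(t)$, replace $\sigma$ by $\sigma t'$. When this stops, put $P(\pi t)=P(\pi)\cup\{\sigma t\}$. Each color used is defined because $\sigma t$ is a subsequence of $\pi t$. The sequence added is homogeneous by construction.

A \textbf{vacancy} of $P(\pi)$ is a pair consisting of some $\sigma\in P(\pi)$ and a color of $\chi_\sigma$ which is not the color of any $t'$ with $\sigma t'\in P(\pi)$. Give it the weight $\omega^{\rho(\sigma)}$. Let $R(\pi)$ be the sum of the weights of the finitely many vacancies, added in nonincreasing order.

Passing from $\pi$ to $\pi t$ removes one vacancy of weight $\omega^{\rho(\sigma)}$ and creates finitely many of the smaller weight $\omega^{\rho(\sigma t)}$. Comparing Cantor normal forms gives $R(\pi t)<R(\pi)$. So $R$ is a ranking of $\cA$. Finally, $R(\emptyset)$ is a finite multiple of $\omega^{\rho(\emptyset)}$, and so is less than $\omega^{\alpha+1}$.
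\end{proof}

\subsection{Two Families of Descending Chains}

Assume in this subsection that $G$ contains no copy of $F$. In both of the following definitions, $H_1\ge H_2\ge\cdots\ge H_m$ are nontrivial finitely generated subgroups of $G$.

\begin{defn}
For $0\le c\le 2n$, let $\cT_c$ be the family of sequences $(H_1,x_1)\cdots(H_m,x_m)$ such that
\begin{enumerate}
\item[(T1)] $x_i$ lies in $O$ and is an end of an orbital of an element of $H_i$;
\item[(T2)] every foot in the address of $x_i$ has index at most $c$;
\item[(T3)] $x_i<\ell(H_j)$ whenever $i<j$.
\end{enumerate}
\end{defn}

\begin{defn}
For $1\le c\le 2n$, let $\cU_c$ be the family of sequences $(H_1,D_1)\cdots(H_m,D_m)$ such that
\begin{enumerate}
\item[(U1)] $D_i$ is an $H_i$-active string whose feet have index at most $c$;
\item[(U2)] $D_i$ is a proper initial segment of $D_j$ whenever $i<j$;
\item[(U3)] $\inf\,[D_i]<\ell(H_i)$.
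\end{enumerate}
\end{defn}

Both families are closed under taking subsequences. Since the groups decrease, it is enough to check (T3) for $j=i+1$. Since $\ell(H_j)\le x_j$, the points in a member of $\cT_c$ are strictly increasing. In $\cT_0$ these points are roots, so $\cT_0$ has rank at most $2n$.

\begin{lem}\label{UtoT}
If $\cU_c$ has rank at most $\alpha$, then $\cT_c$ has rank less than $\omega^{\alpha+3}$.
\end{lem}

\begin{proof}
For $\sigma\in\cT_c$ of length $i$, let $\chi_\sigma(H,x)$ be the string of the first $i$ feet of the address of $x$. If the address has fewer than $i$ feet, let the color be the point $x$ itself. There are finitely many colors, because only finitely many points have addresses of any given length.

Let $(H_1,x_1)\cdots(H_m,x_m)$ be homogeneous, with $m\ge2$, and let $1\le i\le m-2$. The points $x_{i+1}$ and $x_{i+2}$ are distinct, so their common color at stage $i$ is a string $D_i$ of length $i$. This string begins the address of each of $x_{i+1},\dots,x_m$. We claim that
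\[
(H_3,D_1)(H_4,D_2)\cdots(H_m,D_{m-2})\in\cU_c .
\]
Condition (U1) holds because $D_i$ begins the address of $x_{i+2}$. Condition (U2) holds because every $D_i$ begins the address of $x_m$. For (U3), note that $x_{i+1}\in[D_i]$, so
\[
\inf\,[D_i]<x_{i+1}<\ell(H_{i+2}).
\]
By Remark \ref{shift}, the homogeneous sequences have rank at most $\alpha+2$. Now apply Lemma \ref{ramsey}.
\end{proof}

In the next lemma the cells are pulled back to a single foot, where Proposition \ref{descent} applies. The pulling back is done by elements of the groups $H_i$, so that the conjugated groups remain nested.

\begin{lem}\label{TtoU}
If $\cT_{c-1}$ has rank at most $\alpha$, then $\cU_c$ has rank less than $\omega^{\alpha+3}$.
\end{lem}

\begin{proof}
Let $\chi_\emptyset$ be constant. Suppose $\sigma\in\cU_c$ is nonempty and its last group is $H$. If $\sigma(H',D')\in\cU_c$, then $H'\le H$, so $D'$ is $H$-active. Let $\chi_\sigma(H',D')$ be the color of $D'$ given by Lemma \ref{states} for $H$.

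Let $(H_1,D_1)\cdots(H_m,D_m)$ be homogeneous, with $m\ge2$. For $1\le i\le m-2$, the strings $D_{i+1}$ and $D_{i+2}$ have the same color for $H_i$. Hence $D_2,\dots,D_m$ all end in the same foot $\varphi$, and there are elements $h_i\in H_i$ such that $e(D_{i+1})h_i$ agrees with $e(D_{i+2})$ on $\varphi$. For $1\le i\le m-1$ put
\[
k_i=e(D_2)\,h_1\cdots h_{i-1},\qquad K_i=k_iH_ik_i^{-1}.
\]
By induction, $k_i$ agrees with $e(D_{i+1})$ on $\varphi$. Also $\ell(K_i)=\ell(H_i)k_i^{-1}$, and
\[
K_{i+1}=k_i\,\bigl(h_iH_{i+1}h_i^{-1}\bigr)\,k_i^{-1}\le K_i .
\]

Fix $i\le m-2$. Let $L_i$ be the final segment of $D_{i+2}$ which begins with the last term of $D_{i+1}$. It is a loop at $\varphi$ whose feet have index at most $c$. Since $e(L_i)$ maps $\varphi$ into itself, equation \eqref{factor} shows that $k_{i+1}$ agrees with $e(L_i)k_i$ on $\varphi$. Therefore the element
\[
k_{i+1}k_i^{-1}=k_ih_ik_i^{-1}\in K_i
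\]
agrees with $e(L_i)$ on $\varphi$. By Proposition \ref{descent}, this element has an orbital with an end $u_i\in O$ such that $u_i\le\inf\varphi$ and the feet in the address of $u_i$ have index at most $c-1$.

The point $u_i$ is fixed by $k_{i+1}k_i^{-1}$. Using (U3), we get
\[
u_ik_{i+1}=u_ik_i\le(\inf\varphi)k_i=\inf\,[D_{i+1}]<\ell(H_{i+1}).
\]
Thus $u_i<\ell(K_{i+1})$, and we have shown that
\[
(K_1,u_1)\cdots(K_{m-2},u_{m-2})\in\cT_{c-1}.
\]
We may choose $h_i$ and $u_i$ to depend only on the first $i+2$ terms of the homogeneous sequence. Remark \ref{shift} then shows that the homogeneous sequences have rank at most $\alpha+2$, and Lemma \ref{ramsey} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha<\tau_k$, then $\alpha+3<\tau_k$, so $\omega^{\alpha+3}<\tau_{k+1}$. The rank of $\cT_0$ is less than $\tau_1$. By Lemmas \ref{TtoU} and \ref{UtoT} and induction on $c$, the rank of $\cT_c$ is less than $\tau_{2c+1}$. Let $\rho$ be a ranking of $\cT_{2n}$ with $\rho(\emptyset)<\tau_{4n+1}$. Note that (T2) is no restriction when $c=2n$.

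We claim that if $\sigma\in\cT_{2n}$ ends with a term of the form $(H,\ell(H))$, then
\[
H\in\EG_{\omega\cdot(\rho(\sigma)+1)}.
\]
The proof is by induction on $\rho(\sigma)$. The group $H$ fixes $\ell(H)$. Taking the slope to the right of this point is a homomorphism from $H$ to an abelian group. Let $N$ be its kernel, and let $K$ be a nontrivial finitely generated subgroup of $N$. Then $\ell(K)>\ell(H)$, so $\sigma(K,\ell(K))\in\cT_{2n}$ by Corollary \ref{leftmost}. The inductive hypothesis gives $K\in\EG_{\omega\cdot\rho(\sigma)}$. Since $N$ is the directed union of its finitely generated subgroups, $N\in\EG_{\omega\cdot\rho(\sigma)+1}$. Hence $H\in\EG_{\omega\cdot\rho(\sigma)+2}$, which proves the claim.

Apply the claim to the sequence whose only term is $(G,\ell(G))$. It gives $G\in\EG_{\omega\cdot\rho(\emptyset)}$. For $k\ge2$, the ordinals less than $\tau_k$ are closed under multiplication, so $\omega\cdot\rho(\emptyset)<\tau_{4n+1}$.
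\end{proof}

\subsection{Consequences}

The bound turns amenability of a fast group into a statement about a specific ordinal.

\begin{cor}
A group generated by a fast set with $n\ge1$ bumps is amenable if and only if it is elementary amenable of class less than $\tau_{4n+1}$.
\end{cor}

\begin{proof}
Elementary amenable groups are amenable. An amenable group contains no copy of $F$ by \cite{OpenAI}, so Theorem \ref{main} gives the converse.
\end{proof}

\begin{cor}
Let $G$ be a fast group. If the classes of the elementary amenable subgroups of $G$ are not bounded by an ordinal less than $\eps_0$, then $G$ contains a copy of $F$. In particular, a fast group contains all the groups of Theorem \ref{lower} if and only if it contains $F$.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{main}, since class does not increase on passing to subgroups. The second follows because the groups of Theorem \ref{lower} embed in $F$.
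\end{proof}

The theorem also says something about sets which are not fast.

\begin{cor}
Let $X$ be a finite subset of $\PL$ with $n\ge1$ bumps in total. Suppose no two of these bumps have the same left end or the same right end, and $\langle X\rangle$ contains no copy of $F$. Then for all large $N$, the group $\langle x^N\mid x\in X\rangle$ is elementary amenable of class less than $\tau_{4n+1}$.
\end{cor}

\begin{proof}
Choose $\delta>0$ so that the intervals $(u,u+\delta]$ and $[v-\delta,v)$, as $(u,v)$ runs over the orbitals of the $n$ bumps, are pairwise disjoint. Take $m=u+\delta$ for each bump. For large $N$, the larger of $mx^N$ and $mx^{-N}$ exceeds $v-\delta$, where $x$ is the element to which the bump belongs. So the $N$th powers form a fast set.
\end{proof}

\begin{rmk}\label{scope}
The essential use of fastness is in Lemma \ref{drift}. There the orbit is a tree, and the direction in which a letter crosses an edge is the same throughout a foot. For a general finite subset of $F$, the generators can contract overlapping intervals in different ways, and the orbits need not be trees. Our argument does not decide whether such a set can generate an elementary amenable group of class $\eps_0$ or more.
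\end{rmk}

\begin{thebibliography}{99}

\bibitem{geo} C. Bleak, \emph{A geometric classification of some solvable groups of homeomorphisms}, J. London Math. Soc. (2) 78 (2008), 352--372.

\bibitem{alg} C. Bleak, \emph{An algebraic classification of some solvable groups of homeomorphisms}, J. Algebra 319 (2008), 1368--1397.

\bibitem{fast} C. Bleak, M. G. Brin, M. Kassabov, J. T. Moore and M. C. B. Zaremsky, \emph{Groups of fast homeomorphisms of the interval and the ping-pong argument}, J. Comb. Algebra 3 (2019), 1--40.

\bibitem{BBM} C. Bleak, M. G. Brin and J. T. Moore, \emph{Complexity among the finitely generated subgroups of Thompson's group}, J. Comb. Algebra 5 (2021), 1--58; arXiv:1711.10998.

\bibitem{BBH} C. Bleak, T. Brough and S. Hermiller, \emph{Determining solubility for finitely generated groups of PL homeomorphisms}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{ubiquity} M. G. Brin, \emph{The ubiquity of Thompson's group $F$ in groups of piecewise linear homeomorphisms of the unit interval}, J. London Math. Soc. (2) 60 (1999), 449--460.

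\bibitem{ea} M. G. Brin, \emph{Elementary amenable subgroups of R. Thompson's group $F$}, Internat. J. Algebra Comput. 15 (2005), 619--642.

\bibitem{BS} M. G. Brin and C. C. Squier, \emph{Groups of piecewise linear homeomorphisms of the real line}, Invent. Math. 79 (1985), 485--498.

\bibitem{Chou} C. Chou, \emph{Elementary amenable groups}, Illinois J. Math. 24 (1980), 396--407.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) 2 (1952), 417--439.

\bibitem{GS} G. Golan and M. Sapir, \emph{On subgroups of R. Thompson's group $F$}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{KL} S.-h. Kim and Y. Lodha, \emph{A note on the proof of nonamenability of $F$}, arXiv:2610.18360.

\bibitem{OpenAI} OpenAI, \emph{Thompson's group $F$ is nonamenable}, preprint, 2026, github.com/openai/math.

\bibitem{Sapir} M. Sapir, \emph{Some group theory problems}, Internat. J. Algebra Comput. 17 (2007), 1189--1214.

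\bibitem{Stallings} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem{Taylor} A. Taylor, \emph{Locally solvable subgroups of PLo(I)}, Ph.D. dissertation, Binghamton University, 2017; arXiv:1708.01290.

\end{thebibliography}

\end{document}
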